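\documentclass[twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem{conji}{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\cO}{\mathscr O}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\reg}{{\rm reg}}
\newcommand{\wt}{\widetilde}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dlog}{dlog}

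\title{Frobenius liftable Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct simply connected Calabi--Yau varieties with canonical singularities whose Frobenius lifts modulo $p^2$. The mirror quintic in characteristic five is one of them. In even dimension $n$, we prove that strongly $F$-regular examples exist if and only if $p\leq n+1$. Thus the Mehta--Srinivas theorem, and the conjecture of Achinger, Witaszek, and Zdanowicz, do not extend to canonical singularities. We characterize Frobenius liftability of normal projective varieties with pseudo-effective canonical class, show that for strongly $F$-regular ones the failure of the Mehta--Srinivas theorem is caused by singularities in codimension two, and classify the surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a variety over an algebraically closed field $k$ of characteristic $p>0$. A \emph{Frobenius lifting of $X$ modulo $p^{m+1}$} is a flat lifting of $X$ over $W_{m+1}(k)$ with an endomorphism which covers the Witt vector Frobenius and reduces to the absolute Frobenius of $X$. If there is one for $m=1$, then $X$ is called \emph{$F$-liftable}. Ordinary abelian varieties and toric varieties have Frobenius liftings of every order, and among smooth projective varieties they are expected to account for all examples.

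\begin{conji}[{\cite[Conjecture 1]{AWZ1}}]\label{conj}
Every smooth projective $F$-liftable variety has a finite \'etale Galois cover which is a toric fibration over its Albanese variety.
\end{conji}

\noindent When $K_X$ is pseudo-effective, the cover is an ordinary abelian variety, by a theorem of Mehta and Srinivas \cite{MS}. Surfaces and Fano threefolds were studied in \cite{AWZ2}, and divisors in projective space in \cite{KSW}.

This paper asks what becomes of this picture for the singularities of the minimal model program. The analogy between Frobenius liftings and polarized endomorphisms suggests that little should change. Indeed, a complex projective klt variety with numerically trivial canonical class and a polarized endomorphism is a quasi-\'etale quotient of an abelian variety \cite{NZ,GKP}. We show that the analogy breaks down.

We call $X$ \emph{$F$-regular} if its local rings are strongly $F$-regular. A \emph{Calabi--Yau $n$-fold}, for $n\geq2$, will be an $F$-regular projective variety $X$ of dimension $n$ such that $\omega_X\simeq\cO_X$, the smooth locus $X_\reg$ is simply connected, and $H^i(X,\cO_X)=0$ for $0<i<n$. Such a variety has canonical singularities and no non-trivial quasi-\'etale cover.

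\begin{thmi}[{Corollaries \ref{cor:cy} and \ref{cor:even}}]\label{thmi:cy}
Let $n\geq 2$ and $m\geq 1$.
\begin{enumerate}[(1)]
\item If $p^m\leq n+2$, then there is a Calabi--Yau $n$-fold which has a Frobenius lifting modulo $p^{m+1}$, but none modulo $p^{m+2}$.
\item If $n$ is even, then an $F$-liftable Calabi--Yau $n$-fold exists if and only if $p\leq n+1$.
\end{enumerate}
\end{thmi}

\noindent For instance, the mirror quintic threefold
\[
(x_0+x_1+x_2+x_3+x_4)^5=\psi\, x_0x_1x_2x_3x_4 \qquad (\psi\in k^\times)
\]
is $F$-liftable in characteristic five. The same construction gives non-toric $F$-liftable Fano threefolds with canonical singularities and simply connected smooth locus (Corollary~\ref{cor:fano}).

These varieties imitate ordinary abelian varieties up to a finite level. The next result shows that this is the general mechanism, whatever the singularities.

\begin{thmi}[{Proposition \ref{prop:toral-var} and Theorem \ref{thm:structure}}]\label{thmi:structure}
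Let $X$ be a normal projective variety of dimension $n$ with $K_X$ pseudo-effective, and let $q=p^m$. The following are equivalent:
\begin{enumerate}[(a)]
\item $X_\reg$ has a Frobenius lifting modulo $p^{m+1}$;
\item some Galois quasi-\'etale cover $Y$ of $X$ is $F$-split and has $\Cl(Y)[q]\simeq(\ZZ/q)^n$;
\item some Galois quasi-\'etale cover $Y$ of $X$ has an action of $\mu_q^n$ which is free on $Y_\reg$.
\end{enumerate}
For $m=1$, they hold if and only if $X$ is $F$-liftable.
\end{thmi}

The examples of Theorem~\ref{thmi:cy} have singularities of type $A_{q-1}$, which are quotients by $\mu_q$, in codimension two. Some such defect is unavoidable.

\begin{thmi}[{Theorem \ref{thm:rigid}}]\label{thmi:rigid}
Let $X$ be an $F$-regular and $F$-liftable projective variety with $K_X$ pseudo-effective. Suppose that $X$ is smooth in codimension two, or more generally that its singularities in codimension two are quotients by finite groups of order prime to $p$. Then $X$ has a quasi-\'etale cover by an ordinary abelian variety.
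\end{thmi}

\noindent For surfaces we give a complete list (Theorem~\ref{thm:surfaces}). The new examples are covered by ordinary K3 surfaces with rational double points, and occur exactly in characteristics two and three.

The closest earlier result is local. Kawakami and Takamatsu \cite[Theorem C]{KT2} found that the singularity $xy=H(z,t)^p$ is $F$-liftable for every non-zero $H$, and our examples are global relatives of theirs. The multiplicative coordinates of \S\ref{s:coord} are a finite level form of those of Katz \cite{Katz} and Mochizuki \cite{Moc}. The description of $F_*\cO_Y$ in \S\ref{s:classes} follows that of Sannai and Tanaka \cite{ST} for abelian varieties. Singular K3 surfaces with actions of $\mu_p$ were studied by Matsumoto \cite{Mat}.

Here is how the bound in Theorem~\ref{thmi:cy}(2) arises. Theorem~\ref{thmi:structure} provides an action of $\mu_p^n$, and $F$-regularity prevents it from having fixed points. After twisting by a generic torsor, we obtain a variety all of whose closed points have degree divisible by $p$. For $p>n+1$ this forces $p$ to divide $\chi(\cO_X)$, which equals $2$ when $n$ is even.

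This argument says nothing about Calabi--Yau varieties of odd dimension, and we do not know whether the bound $p\leq n+2$ is sharp for them. We also do not classify singular $F$-liftable varieties whose canonical class is not pseudo-effective, and we do not address Conjecture~\ref{conj} for smooth varieties.

\medskip
\noindent\emph{The field $k$ is algebraically closed of characteristic $p$, and $q=p^m$ with $m\geq1$. An open subset is big if its complement has codimension at least two. A quasi-\'etale cover is a finite surjection of normal varieties which is \'etale over a big open subset. Pseudo-effectivity of $K_X$ is used only through the inequality $K_X\cdot A^{n-1}\geq 0$ for one ample divisor $A$.}

\section{Frobenius liftings and multiplicative coordinates}\label{s:coord}

In this section $U$ is a smooth variety of dimension $n$, and sheaves are taken in the \'etale topology. We describe the non-degenerate Frobenius liftings of $U$ by data in characteristic $p$.

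\subsection{Ordinary liftings}
A Frobenius lifting $(\wt U,\phi)$ modulo $p^{m+1}$ defines a $p$-linear map
\[
\xi=\tfrac1p\phi^*\colon\Omega^1_U\longrightarrow\Omega^1_U .
\]
Its image consists of closed forms, and $C\circ\xi={\rm id}$, where $C$ is the Cartier operator. Moreover, $\det\xi\in H^0(U,\omega_U^{1-p})$ is non-zero and defines an $F$-splitting of $U$. See \cite{DI} and \cite[Proposition 2.2]{AWZ2}.

The lifting is \emph{ordinary} if $\det\xi$ vanishes nowhere. In that case the sheaf $(\Omega^1_U)^\xi$ of fixed forms is an $\FF_p$-local system of rank $n$ which generates $\Omega^1_U$. We shall also use Cartier's theorem that $\dlog$ identifies $\cO^\times/\cO^{\times p}$ with the sheaf of closed forms fixed by $C$.

\subsection{Toral structures}

\begin{defin}
A \emph{toral structure of level $q$} on $U$ is a subsheaf $M\subseteq\cO^\times/\cO^{\times q}$ which is locally generated by units $t_1,\dots,t_n$ such that $\dlog t_1,\dots,\dlog t_n$ form a basis of $\Omega^1_U$.
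\end{defin}

The monomials $t^a$ with $0\leq a_i<q$ then form a basis of $\cO$ over $\cO^q$. In particular, $M$ is locally isomorphic to $(\ZZ/q)^n$.

\begin{prop}\label{prop:coord}
Isomorphism classes of ordinary Frobenius liftings of $U$ modulo $p^{m+1}$ are in natural bijection with toral structures of level $q$ on $U$.
\end{prop}

\begin{proof}
Let $(\wt U,\phi)$ be an ordinary lifting. For $0\leq j\leq m$, let $G_j\subseteq\cO^\times$ be the sheaf of units $t$ which locally have a lift $\tilde t$ satisfying
\[
\phi(\tilde t)\equiv\tilde t^{\,p}\pmod{p^{j+1}}.
\]
Thus $G_0=\cO^\times$. Such a lift is unique modulo $p^{j+1}$, because
\begin{equation}\label{eq:change}
\phi(1+p^ia)/(1+p^ia)^p\equiv1+p^ia^p\pmod{p^{i+1}}\qquad(i\geq1).
\end{equation}
For $j<m$ and $t\in G_j$, write $\phi(\tilde t)/\tilde t^{\,p}\equiv1+p^{j+1}c$ modulo $p^{j+2}$. By \eqref{eq:change}, the rule $t\mapsto c$ defines a homomorphism
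\[
\delta_j\colon G_j\longrightarrow\cO/\cO^p\qquad\text{with kernel }G_{j+1}.
\]

Differentiating the definition of $\delta_0$ gives $d\delta_0(t)=\xi(\dlog t)-\dlog t$. For a function $c$, the equation $\xi(\omega)-\omega=dc$ can be solved locally, since $\xi-1$ is an \'etale endomorphism of a vector group. Every solution is closed and satisfies $C\omega=C\xi(\omega)=\omega$, so it is locally of the form $\dlog t$. Therefore
\begin{equation}\label{eq:delta0}
\dlog\colon G_1/\cO^{\times p}\xrightarrow{\ \sim\ }(\Omega^1_U)^\xi,\qquad
\delta_0\colon\cO^\times/G_1\xrightarrow{\ \sim\ }\cO/\cO^p .
\end{equation}

For $j\geq1$ we have $(1+p^jc)^p\equiv1+p^{j+1}c$ modulo $p^{j+2}$, except that for $p=2$ and $j=1$ the last $c$ must be replaced by $c+c^2$. The exception is invisible in $\cO/\cO^p$. Hence $G_{j-1}^p\subseteq G_j$ for $1\leq j\leq m$, and $\delta_j(t^p)=\delta_{j-1}(t)$ for $1\leq j<m$. Together with the surjectivity of $\delta_0$, this gives
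\[
G_j=G_{j+1}\cdot\cO^{\times p^j}\quad(j<m),\qquad G_m\cap\cO^{\times p}=G_{m-1}^p .
\]
So $\dlog\colon G_m\to(\Omega^1_U)^\xi$ is surjective, with kernel $G_m^p\cdot\cO^{\times q}$. The sheaf $M=G_m/\cO^{\times q}$ is thus killed by $q$ and satisfies $M/pM\simeq(\Omega^1_U)^\xi$. Lifts of a local basis of $(\Omega^1_U)^\xi$ generate $M$, so it is a toral structure.

Suppose that two ordinary liftings give the same $M$, and choose local generators $t_1,\dots,t_n$. In each lifting, the distinguished lifts $\tilde t_i$ define an \'etale map to $\GG_m^n$ over $W_{m+1}(k)$, compatible with the standard Frobenius lifting of the torus. By the invariance of the \'etale site under nilpotent thickenings, there is a unique isomorphism of the two liftings over $\GG_m^n$, and it commutes with $\phi$. Every isomorphism of Frobenius liftings preserves the $\tilde t_i$. So these local isomorphisms are unique, and they glue.

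Finally, let $M$ be any toral structure. Local generators define \'etale maps to $\GG_m^n$, and hence local ordinary liftings which give rise to $M$. By the previous paragraph these carry a unique descent datum, and so define a lifting of $U$.
\end{proof}

\section{$F$-liftability and torsion divisor classes}\label{s:classes}

On a projective variety, toral structures can be read off from the class group. This leads to Theorem~\ref{thmi:structure}, and to a constraint on the singular points which is used in the later sections.

\subsection{Toral varieties}
Let $Y$ be a normal projective variety of dimension $n$, and let $V\subseteq Y_\reg$ be big. Since $H^0(V,\cO^\times)=k^\times$ and the $q$-th power map on $\cO^\times$ is injective, we have
\begin{equation}\label{eq:kummer}
H^0(V,\cO^\times/\cO^{\times q})=\Pic(V)[q]=\Cl(Y)[q].
\end{equation}
For each class in $\Cl(Y)[q]$, choose a representative $D$ and a rational function $g_D$ with divisor $qD$. Define
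\[
i_D\colon\cO_Y(D)\longrightarrow F^m_*\cO_Y,\qquad s\longmapsto s^qg_D .
\]

\begin{lemma}[cf.\ \cite{ST}]\label{lem:bound}
If $Y$ is $F$-split, then $|\Cl(Y)[q]|\leq q^n$. If equality holds, then the maps $i_D$ give an isomorphism $\bigoplus_D\cO_Y(D)\simeq F^m_*\cO_Y$.
\end{lemma}

\begin{proof}
Let $\sigma\colon F^m_*\cO_Y\to\cO_Y$ be a splitting, extended to rational functions. Then $r_D(f)=\sigma(f/g_D)$ is a retraction of $i_D$. For $D'\not\sim D$, the composite $r_{D'}i_D$ is a section of the non-trivial torsion class $D'-D$, so it vanishes. Every finite sum of the maps $i_D$ is therefore a split injection, and $F^m_*\cO_Y$ is torsion-free of rank $q^n$.
\end{proof}

\begin{prop}\label{prop:toral-var}
The following conditions on $Y$ are equivalent:
\begin{enumerate}[(a)]
\item some big open $V\subseteq Y_\reg$ has a toral structure of level $q$ which is constant as a sheaf;
\item $Y$ is $F$-split and $\Cl(Y)[q]\simeq(\ZZ/q)^n$;
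\item $\mu_q^n$ acts on $Y$, freely on $Y_\reg$.
\end{enumerate}
The structure in (a) is then unique and extends to $Y_\reg$. For $q=p$, these conditions are also equivalent to:
\begin{enumerate}[(a),start=4]
\item $Y$ is $F$-split and its tangent sheaf is trivial.
\end{enumerate}
\end{prop}

We call a variety satisfying these conditions \emph{toral of level $q$}.

\begin{proof}
Assume (a). By Proposition~\ref{prop:coord}, $V$ is $F$-liftable. So $V$ is $F$-split, and hence so is $Y$. By \eqref{eq:kummer} and Lemma~\ref{lem:bound}, the $q^n$ sections of the toral structure exhaust $\Cl(Y)[q]$. This proves (b) and the uniqueness.

Assume (b). By Lemma~\ref{lem:bound}, the images of the $i_D$ form a $(\ZZ/q)^n$-grading of the sheaf of $k$-algebras $\cO_Y$. Such a grading is an action of $\mu_q^n$. Locally on $Y_\reg$, each graded piece contains a unit, which means that the action is free there.

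Assume (c), and let $\cO_Y=\bigoplus_\chi\cO_\chi$ be the grading. On $Y_\reg$, the sheaf $\cO$ is locally free of rank $q^n$ over $\cO_0$, and also over the normal subring $\cO^q\subseteq\cO_0$. Hence $\cO_0=\cO^q$. If $t_1,\dots,t_n$ are homogeneous units whose degrees form a basis, then $\cO=\cO^q[t_1,\dots,t_n]$, so the forms $\dlog t_i$ generate $\Omega^1$. The homogeneous units modulo $q$-th powers thus form a constant toral structure on all of $Y_\reg$. This proves (a). Applying $\dlog$ to a basis of this structure, we also obtain (d).

Finally, assume (d). The restricted Lie algebra $\mathfrak g=H^0(Y,T_Y)$ has dimension $n$. Its restricted enveloping algebra $u(\mathfrak g)$ acts faithfully on $\cO_Y$, with invariants $\cO_Y^p$. Let $\lambda\neq0$ be a left integral of the Hopf algebra $u(\mathfrak g)$. It acts as a non-zero $\cO_Y^p$-linear map $\cO_Y\to\cO_Y^p$ sending $1$ to $\varepsilon(\lambda)$, where $\varepsilon$ is the counit. The space of such maps is $H^0(Y,\omega_Y^{1-p})=k$, and it contains a splitting. Hence $\varepsilon(\lambda)\neq0$, and $u(\mathfrak g)$ is semisimple by Maschke's theorem for Hopf algebras. By Hochschild's theorem \cite{Hoch}, $\mathfrak g$ is the Lie algebra of $\mu_p^n$. The resulting action is free on $Y_\reg$, because $T_Y=\mathfrak g\otimes\cO_Y$.
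\end{proof}

\subsection{The structure theorem}

\begin{thm}\label{thm:structure}
Let $X$ be a normal projective variety with $K_X$ pseudo-effective.
\begin{enumerate}[(a)]
\item Every Frobenius lifting of $X_\reg$ is ordinary.
\item $X_\reg$ has a Frobenius lifting modulo $p^{m+1}$ if and only if $X$ has a Galois quasi-\'etale cover which is toral of level $q$.
\item $X$ is $F$-liftable if and only if $X_\reg$ is.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The divisor of $\det\xi$ is effective and linearly equivalent to $(1-p)K_X$. It has non-positive degree, so it is zero.

(b) A lifting gives a toral structure on $X_\reg$. This local system becomes constant on a connected finite \'etale Galois cover $V$, and the normalization $Y$ of $X$ in $V$ is toral. Conversely, let $Y\to X$ be a Galois quasi-\'etale cover with $Y$ toral. By purity it is \'etale over $X_\reg$. The constant toral structure on $Y_\reg$ is unique, hence Galois invariant, so it descends to $X_\reg$. Now apply Proposition~\ref{prop:coord}.

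(c) This is known (see \cite{KT1}); we recall the reason. If $X_\reg$ is $F$-liftable, then $X$ is $F$-split, and a splitting determines a canonical lifting $\wt X$ over $W_2(k)$. By \cite[Theorem 2.7]{AWZ2}, the canonical lifting of an $F$-split scheme is isomorphic to any lifting which carries a lift of Frobenius. So Frobenius lifts to the restriction of $\wt X$ to $X_\reg$. It extends to $\wt X$, because $\cO_{\wt X}$ is an extension of $\cO_X$ by $\cO_X$ and $X$ is normal.
\end{proof}

\subsection{Local class groups}

\begin{lemma}\label{lem:local}
Let $Y$ be a normal variety, and let $M$ be a toral structure of level $q$ on a big open $V\subseteq Y_\reg$. Let $R$ be the strict henselization of $Y$ at a closed point, and suppose that $M$ is constant on the preimage $W\subseteq\Spec R$ of $V$. Then $R$ is regular, or $\Cl(R)$ has an element of order $q$.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_n$ be a basis of $H^0(W,M)$, and let $D_i\in\Cl(R)[q]$ be the image of $t_i$ under the boundary map. The image of $t_i$ in $H^0(W,\cO^\times/\cO^{\times p})$ has boundary $(q/p)D_i$. If there is no element of order $q$, then these boundaries vanish. So $t_i$ agrees, modulo $p$-th powers, with some $u_i\in R^\times$. The monomials $u^a$ with $0\leq a_i<p$ define a map $R^{\oplus p^n}\to F_*R$ of reflexive modules which is an isomorphism over $W$. Hence $F_*R$ is free, and $R$ is regular by Kunz's theorem.
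\end{proof}

\section{Calabi--Yau and Fano hypersurfaces}\label{s:examples}

We now construct the examples. Fix integers $e\geq1$, $N\geq3$, and $1\leq r\leq N$. Give the variables $x_0,\dots,x_N$ weights $a_i\in\{1,e\}$ such that
\[
a_0=a_1=1,\qquad a_0+\dots+a_r=qe .
\]
Let $H$ be a general weighted homogeneous polynomial of degree $e$, and put
\begin{equation}\label{eq:X}
S=k[x_0,\dots,x_N]/(H^q-x_0x_1\cdots x_r),\qquad X=\Proj S .
\end{equation}

The hypersurface $H=0$ in $\mathbf A^{N+1}$ is transverse to every non-zero orbit of the coordinate torus. Indeed, if a variable $x_i$ of weight one is non-zero on the orbit, this follows from Bertini's theorem in the coordinates $x_j/x_i^{a_j}$. On the other orbits, $H$ restricts to a non-zero linear form.

\begin{thm}\label{thm:examples}
The scheme $X$ is an $F$-regular projective variety of dimension $n=N-1$, and:
\begin{enumerate}[(a)]
\item $X$ has a Frobenius lifting modulo $p^{m+1}$;
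\item $\omega_X\simeq\cO_X(qe-\sum_{i=0}^Na_i)$, and $H^i(X,\cO_X)=0$ for $0<i<n$;
\item $X_\reg$ is simply connected.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\widehat X=\Spec S$. The differential of its equation is $-d(x_0\cdots x_r)$, so $\widehat X$ is smooth where $x_0\cdots x_r\neq0$. At every other point except the vertex, transversality shows that $\widehat X$ is \'etale locally the product of an affine space and a toric variety
\begin{equation}\label{eq:model}
\{z^q=u_1\cdots u_s\}=\Spec k[y_1^q,\dots,y_s^q,\ y_1\cdots y_s].
\end{equation}
So $\widehat X$ is $F$-regular away from the vertex. It is a hypersurface which is regular in codimension one, so $S$ is a normal domain. The affine charts of $X$ are given by direct summands of the rings $S[1/x_i]$, so $X$ is $F$-regular.

(a) Let $\phi$ be the endomorphism of $W_{m+1}(k)[x_0,\dots,x_N]$ given by the Witt vector Frobenius and $x_i\mapsto x_i^p$. Let $\wt H$ be a homogeneous lift of $H$. The congruence $\phi(\wt H)\equiv\wt H^p$ modulo $p$ implies $\phi(\wt H)^q=\wt H^{pq}$ modulo $p^{m+1}$. Therefore
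\[
\phi(\wt H^q-x_0\cdots x_r)=(\wt H^q)^p-(x_0\cdots x_r)^p
\]
is divisible by $\wt H^q-x_0\cdots x_r$. The quotient by this element is a flat graded lifting of $S$, on which $\phi$ acts by multiplying degrees by $p$. Taking $\Proj$ gives the required lifting.

(b) The action of $\GG_m$ on $\widehat X$ is free outside $\{x_0=x_1=H=0\}$, which has codimension two. So the formula for $\omega_X$ follows from adjunction. The vanishing holds because $S$ is Cohen--Macaulay.

(c) Let $X'\to X$ be the normalization of $X$ in a connected finite \'etale cover of $X_\reg$. Pulling back $\cO_X(1)$ as a reflexive sheaf, we obtain a graded normal domain
\[
S'=\bigoplus_{j\geq0}H^0(X',\cO_{X'}(j)),
\]
which is quasi-\'etale over $S$ of the same degree. The model \eqref{eq:model} has a finite purely inseparable cover by an affine space. By Zariski--Nagata purity and the topological invariance of the \'etale site, $\Spec S'\to\widehat X$ is \'etale away from the vertex. It is \'etale at the vertex too, by purity for complete intersections of dimension at least three \cite[X, Th\'eor\`eme 3.4]{SGA2}. Since $S'_0=k$, there is just one point over the vertex, so the degree is one.
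\end{proof}

\begin{cor}\label{cor:cy}
If $n\geq2$ and $q\leq n+2$, then there is a Calabi--Yau $n$-fold with a Frobenius lifting modulo $p^{m+1}$ and none modulo $p^{m+2}$. Its tangent sheaf is trivial.
\end{cor}

\begin{proof}
Put $e=n+3-q$. Take $e$ variables of weight $1$ and $q-1$ variables of weight $e$, with $r=N=n+1$. By Theorem~\ref{thm:examples}, $X$ is a Calabi--Yau $n$-fold with a Frobenius lifting modulo $p^{m+1}$. It has no non-trivial quasi-\'etale cover, so by Theorem~\ref{thm:structure} it is itself toral, and $T_X$ is trivial.

If there were a lifting modulo $p^{m+2}$, then $X$ would be toral of level $pq$. Choose a point with $x_0=x_N=H=0$ and all other coordinates non-zero. There $X$ is \'etale locally the product of $\{uv=z^q\}$ and an affine space. This singularity has a regular cover of degree $q$, so its class group is killed by $q$. This contradicts Lemma~\ref{lem:local}.
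\end{proof}

\begin{cor}\label{cor:fano}
Suppose that all weights equal one, $e\geq2$, and $qe\leq N$. Then $X$ is an $F$-liftable Gorenstein Fano variety with canonical singularities and simply connected smooth locus, and it is not toric. In characteristic two, the quartic threefold $H^2=x_0x_1x_2x_3$ in $\PP^4$ is an example.
\end{cor}

\begin{proof}
It remains to see that $X$ is not toric. Otherwise the torus would act on $H^0(X,\cO_X(1))$, and $X$ would be defined by an irreducible binomial in suitable linear coordinates. The singular locus of such a hypersurface is a union of coordinate subspaces. But the singular locus of $X$ has the component $\{x_0=x_1=H=0\}$, which is a smooth hypersurface of degree $e\geq2$ in $\PP^{N-2}$, and $N\geq4$.
\end{proof}

\section{Liftings of higher order}\label{s:rigid}

The examples above lift only to a finite order. We show that this is so for every $F$-regular example not covered by an abelian variety, and that the obstruction comes from codimension two.

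We use three facts about $F$-regular singularities. First, a quasi-\'etale cover of an $F$-regular variety is $F$-regular \cite[Theorem 2.7]{Wat}. Next, let $R$ be the strict henselization of an $F$-regular variety at a closed point. Then every big open subset of $\Spec R$ has finite fundamental group of order prime to $p$ \cite{CST}. Finally, the torsion subgroup of $\Cl(R)$ is finite \cite{Pol}.

\begin{lemma}[{cf.\ \cite[Appendix]{MS}}]\label{lem:raise}
Let $M$ be a toral structure of level $q$ on a smooth variety $V$. If $M/pM$ is constant and $H^1(V,\cO/\cO^p)=0$, then $M$ is the image of a toral structure of level $pq$.
\end{lemma}

\begin{proof}
Let $M_1\simeq M/pM$ be the image of $M$ in $\cO^\times/\cO^{\times p}$. The $q$-th power map embeds $\cO^\times/\cO^{\times p}$, and hence $M_1$, into $\cO^\times/\cO^{\times pq}$. By \eqref{eq:delta0} we get an exact sequence
\[
0\longrightarrow\cO/\cO^p\longrightarrow(\cO^\times/\cO^{\times pq})/M_1\longrightarrow\cO^\times/\cO^{\times q}\longrightarrow0 .
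\]
Locally, the inclusion of $M$ in the last term lifts to a homomorphism into the middle term, by $t_i\mapsto t_i$. These lifts form a torsor under ${\mathscr H}om(M,\cO/\cO^p)\simeq(\cO/\cO^p)^{\oplus n}$, so there is a global one. The preimage of its image in $\cO^\times/\cO^{\times pq}$ is locally generated by $M_1$ and by units $t_i'=t_ib_i^q$. The $q$-th powers of the $t_i'$ generate $M_1$, and $\dlog t_i'=\dlog t_i$. So this preimage is a toral structure.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $X$ be an $F$-regular and $F$-liftable projective variety with $K_X$ pseudo-effective. Consider the conditions:
\begin{enumerate}[(a)]
\item $X$ has a quasi-\'etale cover by an ordinary abelian variety;
\item $X_\reg$ has a Frobenius lifting modulo every power of $p$;
\item outside a closed subset of codimension at least three, $X$ is \'etale locally a quotient of a smooth variety by a finite group of order prime to $p$.
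\end{enumerate}
Then (a) and (b) are equivalent, and (c) implies both.
\end{thm}

\begin{proof}
The Galois closure of a cover as in (a) is \'etale over an ordinary abelian variety, so it is one itself. It is toral of every level, and Theorem~\ref{thm:structure} gives (b).

Now assume (b) or (c), and let $Y\to X$ be a quasi-\'etale cover which is toral of level $p$. We claim that some big open $V\subseteq Y_\reg$ has toral structures $M$ of arbitrarily high level with $M/pM$ constant.

In case (b), take for $V$ the preimage of $X_\reg$, and pull back the toral structures of the given liftings. The bundle $\Omega^1_V$ is trivial and $H^0(V,\cO)=k$. So $\xi$ is a $p$-linear bijection of $H^0(V,\Omega^1_V)=k^n$, and has a fixed basis. Hence $M/pM\simeq(\Omega^1_V)^\xi$ is constant.

In case (c), the cover $Y$ satisfies (c) as well. At its quotient singularities of order prime to $p$, the local class groups have no $p$-torsion. By Lemma~\ref{lem:local}, the complement of $V=Y_\reg$ therefore has codimension at least three. Since $Y$ is Cohen--Macaulay, $H^1(V,\cO)=H^1(Y,\cO)$ is finite-dimensional. The $F$-splitting gives an exact sequence
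\[
0\longrightarrow H^1(V,\cO)\xrightarrow{\ F\ }H^1(V,\cO)\longrightarrow H^1(V,\cO/\cO^p)\longrightarrow0 .
\]
The injective $p$-linear map $F$ is bijective, so the last term vanishes. The claim follows from Lemma~\ref{lem:raise}.

The monodromy of each $M$ lies in the kernel of ${\rm GL}_n(\ZZ/q)\to{\rm GL}_n(\FF_p)$, which is a $p$-group. Let $R$ be the strict henselization of $Y$ at a closed point. The preimage of $V$ in $\Spec R$ has fundamental group of order prime to $p$, so each $M$ is constant there. As $\Cl(R)$ has finite torsion, Lemma~\ref{lem:local} with $q$ large shows that $R$ is regular.

Thus $Y$ is smooth, projective, and $F$-split, with trivial tangent bundle. By \cite[Lemma 1.1 and Theorem 1]{MS}, such a variety has a finite \'etale cover by an ordinary abelian variety.
\end{proof}

\section{Bounding the characteristic}\label{s:bound}

The aim of this section is the following result. The idea of restricting abelian group actions by means of $\chi(\cO)$ appears in work of Koll\'ar and Zhuang \cite{KZ}.

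\begin{thm}\label{thm:chi}
Let $Y$ be an $F$-regular projective variety of dimension $n\geq1$ which is toral of level $p$. If $p>n+1$, then $p$ divides $\chi(Y,\cO_Y)$.
\end{thm}

\begin{cor}\label{cor:even}
For even $n\geq2$, an $F$-liftable Calabi--Yau $n$-fold exists if and only if $p\leq n+1$.
\end{cor}

\begin{proof}
Existence is given by Corollary~\ref{cor:cy}. Conversely, such a variety is toral by Theorem~\ref{thm:structure}, and has $\chi(\cO)=2$. No prime $p>n+1$ divides $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Let $G=\mu_p^n$, and let $\cO_Y=\bigoplus_\chi\cO_\chi$ be the grading given by its action.

We first show that at every closed point $y$, some $\cO_\chi$ with $\chi\neq0$ contains a unit. The projection onto $\cO_0=\cO_Y^p$ is an $F$-splitting $\sigma$. In toral coordinates it kills the monomials $t^a$ with $a\not\equiv0$ modulo $p$. So it generates the $F_*\cO_Y$-module ${\mathscr H}om(F_*\cO_Y,\cO_Y)$ on $Y_\reg$, and by reflexivity on $Y$. In the same way, $\sigma^j$ generates ${\mathscr H}om(F^j_*\cO_Y,\cO_Y)$ for every $j$. If $\cO_{\chi,y}\subseteq\mathfrak m_y$ for all $\chi\neq0$, then $\sigma(\mathfrak m_y)\subseteq\mathfrak m_y$. Every map $F^j_*\cO_{Y,y}\to\cO_{Y,y}$ then sends $\mathfrak m_y$ into itself, contrary to $F$-regularity.

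Let $K'=k(s_1,\dots,s_n)$ and $K=k(s_1^p,\dots,s_n^p)$, so that $\Spec K'$ is a $G$-torsor over $K$. The twist
\[
Z=(Y\times\Spec K')/G
\]
is finite over $(Y/G)_K$, hence projective over $K$. It becomes isomorphic to $Y$ over $K'$, so $\chi(Z,\cO_Z)=\chi(Y,\cO_Y)$. By Lemma~\ref{lem:index} below, it suffices to show that every closed point of $Z$ has degree divisible by $p$. We use the valuative argument of Koll\'ar and Szab\'o \cite{KS}.

Suppose that $Z$ has a point over an extension $L/K$ of degree prime to $p$. This point is a $G$-equivariant map $\Spec L'\to Y$, where
\[
L'=L\otimes_KK'=\bigoplus_{0\leq a_i<p}L\,s^a
\]
is a field. Give $K'$ the lexicographic monomial valuation with value group $\ZZ^n$. Its restriction to $K$ has value group $p\ZZ^n$ and residue field $k$. The local degrees of the extensions of this valuation to $L$ add up to $[L:K]$. One of them is therefore prime to $p$, and by Ostrowski's lemma so is the corresponding ramification index. Extend that valuation of $L$ to a valuation $w$ of $L'$. For $a\neq0$, the value $w(s^a)$ has order $p$ modulo $p\ZZ^n$, so it does not lie in $w(L^\times)$. Thus no homogeneous element of $L'$ of non-zero degree is a unit for $w$.

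By properness $w$ has a center $y\in Y$, which is a closed point since the residue field of $w$ is $k$. The map $\cO_{Y,y}\to L'$ preserves the grading and sends units to units for $w$. This contradicts the first step.
\end{proof}

The remaining lemma is a case of the known relations between the index and Euler characteristics \cite{ELW,Hau}. We include a proof which works over any field.

\begin{lemma}\label{lem:index}
Let $Z$ be a projective scheme over a field $K$ with $\dim Z\leq p-2$. If every closed point of $Z$ has degree divisible by $p$, then $p$ divides $\chi(Z,\cO_Z)$.
\end{lemma}

\begin{proof}
Embed $Z$ in $P=\PP^N_K$. We have $K_0(P)=\ZZ[h]/(h^{N+1})$, where $h$ is the class of the structure sheaf of a hyperplane. Let $I_j\subseteq K_0(P)$ be the subgroup generated by coherent sheaves whose support lies in $Z$ and has dimension at most $j$. We prove by induction that $I_j\subseteq pK_0(P)$ for $j\leq p-2$. For $j=0$, this is the hypothesis.

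Let $\alpha=[\cO_W]$, where $W\subseteq Z$ is integral of dimension $j\geq1$. Since $h\alpha\in I_{j-1}$, we have $\alpha\equiv ch^N$ modulo $p$ for some integer $c$. The Adams operations with supports act on a Koszul complex of length $i$ by $\psi^\ell=\ell^i$ \cite[\S\S4--5]{GS}. Applying this at the generic point of $W$ gives
\[
\psi^\ell\alpha-\ell^{N-j}\alpha\in I_{j-1}.
\]
As $\psi^\ell h^N=\ell^Nh^N$, we obtain $c(\ell^N-\ell^{N-j})\equiv0$ modulo $p$. Take for $\ell$ a primitive root modulo $p$. Since $0<j<p-1$, it follows that $p$ divides $c$.
\end{proof}

\section{$F$-liftability of singular surfaces}\label{s:surfaces}

In dimension two the toral varieties can be listed. By an \emph{ordinary K3 surface with rational double points} we mean a projective surface with such singularities whose minimal resolution is an ordinary K3 surface.

\begin{thm}\label{thm:surfaces}
Let $X$ be an $F$-regular projective surface with $K_X$ pseudo-effective. Then $X$ is $F$-liftable if and only if it has a Galois quasi-\'etale cover $Y$ which is
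\begin{enumerate}[(i)]
\item an ordinary abelian surface, or
\item an ordinary K3 surface with rational double points of types $A_{d_1-1},\dots,A_{d_s-1}$, where every $d_i$ is divisible by $p$ and $d_1+\dots+d_s=24$.
\end{enumerate}
If $X$ has no cover of type (i), and $X_\reg$ has a Frobenius lifting modulo $p^{m+1}$, then $q\in\{2,3,4\}$.
\end{thm}

\begin{proof}
We begin with a computation. Let $Y$ be a K3 surface with rational double points $A_{d_i-1}$, where $p\mid d_i$ for all $i$, and let $\Omega^{[1]}_Y$ be the reflexive hull of $\Omega^1_Y$. Riemann--Roch for local complete intersections gives $c_2=12\chi(\cO_Y)=24$ for the virtual tangent bundle, and so $\chi(\Omega^1_Y)=-20$. At a point $xy=z^d$ with $p\mid d$ and local ring $R$, we have
\[
\Omega^1_R=R\,dz\oplus\frac{R\,dx\oplus R\,dy}{y\,dx+x\,dy}\simeq R\,dz\oplus(x,y)\cdot\frac{dx}{x}.
\]
Its reflexive hull is free and contains it with colength $d$. Thus $\Omega^{[1]}_Y$ is locally free, and
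\begin{equation}\label{eq:RR}
\chi(\Omega^{[1]}_Y)=\textstyle\sum d_i-20 .
\end{equation}

Suppose that $Y$ is of type (ii). Then $Y$ is $F$-split, and $\Omega^{[1]}_Y$ is self-dual with Euler characteristic $4$. By Serre duality, $h^0(\Omega^{[1]}_Y)\geq2$. The Cartier operator is injective on $H^0(\omega_Y)$ and kills exact forms, so all sections of $\Omega^{[1]}_Y$ are closed. The kernel of $C$ on $H^0(\Omega^{[1]}_Y)$ is $H^0(Y_\reg,\cO/\cO^p)$, which vanishes by the $F$-splitting. So $C$ is bijective on this space, and fixes at least $p^2$ forms. By \eqref{eq:kummer} and Lemma~\ref{lem:bound}, $Y$ is toral of level $p$. The same holds in type (i), and Theorem~\ref{thm:structure} shows that $X$ is $F$-liftable.

Conversely, suppose that $X_\reg$ has a Frobenius lifting modulo $p^{m+1}$, and let $Y$ be a Galois quasi-\'etale cover which is toral of level $q$. If $Y$ is smooth, then \cite{MS} gives a cover of type (i), as in Theorem~\ref{thm:rigid}. Assume that $Y$ is singular. It is $F$-regular with $\omega_Y\simeq\cO_Y$, so it has rational double points. An $F$-regular point of type $D$ requires $p>2$, and one of type $E$ requires $p>3$ \cite{Hara}. Their class groups, of order $4$ in type $D$ and at most $3$ in type $E$, have no $p$-torsion. By Lemma~\ref{lem:local}, all singular points are of type $A_{d_i-1}$ with $q\mid d_i$.

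The minimal resolution of $Y$ is crepant. So it is $F$-split, has trivial canonical bundle, and contains a $(-2)$-curve. By the classification of surfaces, it is an ordinary K3 surface or a non-classical Enriques surface in characteristic two. In the second case Frobenius is injective on $H^1(Y,\cO_Y)=k$, so $Y$ has a unique connected \'etale double cover. This cover is toral, it is Galois over $X$, and its resolution is an ordinary K3 surface. We replace $Y$ by it. Since $\Omega^{[1]}_Y$ is trivial, \eqref{eq:RR} gives $\sum d_i=24$, and $Y$ is of type (ii).

Finally, an ordinary K3 surface has Picard number at most $20$. Hence $24-s=\sum(d_i-1)\leq19$, so $s\geq5$ and $q\leq24/5$.
\end{proof}

\begin{example}
All three values of $q$ occur, by Corollary~\ref{cor:cy}. Quartics already give two of them. In characteristic two, the surface $H^2=x_0x_1x_2x_3$ with $H$ a general quadric has twelve points of type $A_1$, and its Frobenius lifts modulo $4$. The surface $(x_0+x_1+x_2+x_3)^4=x_0x_1x_2x_3$ has six points of type $A_3$, and its Frobenius lifts modulo $8$. In characteristic three, one takes the sextic \eqref{eq:X} in $\PP(1,1,2,2)$.
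\end{example}

\begin{thebibliography}{AWZ23}

\bibitem[AWZ21]{AWZ1} P. Achinger, J. Witaszek, M. Zdanowicz, \emph{Global Frobenius liftability I}, J. Eur. Math. Soc. \textbf{23} (2021).

\bibitem[AWZ23]{AWZ2} P. Achinger, J. Witaszek, M. Zdanowicz, \emph{Global Frobenius liftability II: surfaces and Fano threefolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{24} (2023), arXiv:2102.02788.

\bibitem[CST18]{CST} J. Carvajal-Rojas, K. Schwede, K. Tucker, \emph{Fundamental groups of $F$-regular singularities via $F$-signature}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018).

\bibitem[DI87]{DI} P. Deligne, L. Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987).

\bibitem[ELW15]{ELW} H. Esnault, M. Levine, O. Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristics of coherent sheaves}, J. Algebraic Geom. \textbf{24} (2015).

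\bibitem[GKP16]{GKP} D. Greb, S. Kebekus, T. Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. \textbf{165} (2016).

\bibitem[GS87]{GS} H. Gillet, C. Soul\'e, \emph{Intersection theory using Adams operations}, Invent. Math. \textbf{90} (1987).

\bibitem[Har98]{Hara} N. Hara, \emph{Classification of two-dimensional $F$-regular and $F$-pure singularities}, Adv. Math. \textbf{133} (1998).

\bibitem[Hau12]{Hau} O. Haution, \emph{Integrality of the Chern character in small codimensions}, Adv. Math. \textbf{231} (2012).

\bibitem[Hoc54]{Hoch} G. Hochschild, \emph{Representations of restricted Lie algebras of characteristic $p$}, Proc. Amer. Math. Soc. \textbf{5} (1954).

\bibitem[Kat81]{Katz} N. Katz, \emph{Serre--Tate local moduli}, in: Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981.

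\bibitem[KS00]{KS} J. Koll\'ar, E. Szab\'o, \emph{Fixed points of group actions and rational maps}, appendix to a paper of Z. Reichstein and B. Youssin, Canad. J. Math. \textbf{52} (2000).

\bibitem[KSW25]{KSW} T. Kawakami, S. Sarkar, J. Witaszek, \emph{Frobenius liftable hypersurfaces}, arXiv:2507.12198.

\bibitem[KT24]{KT1} T. Kawakami, T. Takamatsu, \emph{On Frobenius liftability of surface singularities}, preprint, 2024.

\bibitem[KT26]{KT2} T. Kawakami, T. Takamatsu, \emph{Frobenius liftability of isolated complete intersections}, arXiv:2610.18221.

\bibitem[KZ24]{KZ} J. Koll\'ar, Z. Zhuang, \emph{Essential dimension of isogenies}, preprint, 2024.

\bibitem[Mat23]{Mat} Y. Matsumoto, \emph{$\mu_p$- and $\alpha_p$-actions on K3 surfaces in characteristic $p$}, J. Algebraic Geom. \textbf{32} (2023).

\bibitem[Moc96]{Moc} S. Mochizuki, \emph{A theory of ordinary $p$-adic curves}, Publ. Res. Inst. Math. Sci. \textbf{32} (1996).

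\bibitem[MS87]{MS} V. B. Mehta, V. Srinivas, \emph{Varieties in positive characteristic with trivial tangent bundle}, with an appendix by M. V. Nori and V. Srinivas, Compositio Math. \textbf{64} (1987).

\bibitem[NZ10]{NZ} N. Nakayama, D.-Q. Zhang, \emph{Polarized endomorphisms of complex normal varieties}, Math. Ann. \textbf{346} (2010).

\bibitem[Pol22]{Pol} T. Polstra, \emph{A theorem about maximal Cohen--Macaulay modules}, Int. Math. Res. Not. (2022).

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[ST16]{ST} A. Sannai, H. Tanaka, \emph{A characterization of ordinary abelian varieties by the Frobenius push-forward of the structure sheaf}, Math. Ann. \textbf{366} (2016).

\bibitem[Wat91]{Wat} K.-i. Watanabe, \emph{$F$-regular and $F$-pure normal graded rings}, J. Pure Appl. Algebra \textbf{71} (1991).

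\end{thebibliography}

\end{document}
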